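# Smooth Gowdy-symmetric generalised Taub–NUT solutions with arbitrary electrovacuum data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth Gowdy-symmetric generalised Taub–NUT solutions are closed cosmological models that start from a Cauchy horizon. Hennig expressed their Ernst potential by determinants when the horizon data are polynomial and there is no electromagnetic field. We treat all smooth data in Einstein–Maxwell theory. The complete metric and the electromagnetic potential follow from one scalar Fredholm equation with a smooth kernel, valid on the whole closed Gowdy square. The conformal factor is an explicit multiple of the squared modulus of its determinant. We prove that this determinant can vanish only at a corner of the future boundary. This establishes existence for all data, and smoothness of the future Cauchy horizon outside the known singular cases. In the singular cases, we show that the blow-up limit is always a self-similar vacuum metric of type D. For polynomial or rational data the determinants are finite.

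## 1. Introduction

The globally hyperbolic part of the Taub–NUT spacetime is bounded by two Cauchy horizons rather than by singularities. Strong cosmic censorship asserts that such behaviour is exceptional, and one would like to know the exceptions as completely as possible. Moncrief [1] found an infinite-dimensional analytic family of them.

Beyer and Hennig [2] introduced the *smooth Gowdy-symmetric generalised Taub–NUT (SGGTN) solutions*. These have spatial topology $\mathbb S^3$, two commuting spacelike Killing vectors and a smooth past Cauchy horizon. The class was later extended to horizons with non-closed generators [3] and to electrovacuum [4, 5].

In vacuum, existence follows from Fuchsian methods [2] and a theorem of Chruściel [6]. In electrovacuum, the analysis in [5] assumes local existence. In both settings, soliton methods give the fields on the axes and candidate values on the future boundary. These values indicate a second Cauchy horizon, apart from certain singular cases. As pointed out in [7], that analysis does not show that the interior solution attains them smoothly.

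Interior formulae were found for special data in [3, 4, 7]. Hennig [8] then treated polynomial vacuum data of any degree $N$ and wrote the Ernst potential as a quotient of determinants of order $N+1$. His construction leaves the conformal factor as a line integral and reaches repeated zeros of the data by a limit. Its extension to electrovacuum is posed there as an open problem.

Here we solve the initial value problem for *arbitrary smooth electrovacuum data*. All fields, including the conformal factor, are expressed by Fredholm determinants that are smooth up to the axes and both horizons. We locate all zeros of their common denominator, which settles the existence and regularity questions left open in [5, 7]. For polynomial data of degree $N$, with arbitrary complex or repeated zeros, the determinants have order $N-1$.

We start from Sibgatullin's integral equations [9, 10], which are related to Alekseev's monodromy transform [11]. Fredholm and Riemann–Hilbert methods were applied to non-analytic colliding waves in [12, 13]. For asymptotically flat rational axis data, Ruiz, Manko and Martín [14] gave determinant formulae for the full stationary electrovacuum metric. Their formulae, and the interpretation of the conformal factor as a tau function [15], suggested the form of our result. The difficulty in the present problem is that the data degenerate at the two poles of the horizon, and Sibgatullin's integration interval runs into these points on the diagonals of the Gowdy square. The main new step is a reformulation that stays regular there.

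Section 2 contains the field equations. In Sec. 3 we derive and solve the Fredholm equation, collect the results in Theorem 1, and specialise to rational data. Section 4 gives an example, and Sec. 5 determines the structure of the singular cases.

## 2. Metric and field equations

With $x=\cos\theta$ and $y=\cos t$, the line element is

$$
\begin{aligned}
ds^2&=e^M\Big(\frac{dx^2}{1-x^2}-\frac{dy^2}{1-y^2}\Big)+R_0\,\gamma_{jl}\,d\rho_jd\rho_l,\\
\gamma_{jl}\,d\rho_jd\rho_l&=(1-y^2)e^u(d\rho_1+Q\,d\rho_2)^2+(1-x^2)e^{-u}d\rho_2^2 ,
\end{aligned}\tag{1}
$$

where $R_0>0$ is a constant. The electromagnetic potential, in Gaussian units, is $\sqrt{R_0}\,(A_1d\rho_1+A_2d\rho_2)$. We write $\partial_j=\partial_{\rho_j}$.

By an *SGGTN solution* we mean a solution of the Einstein–Maxwell equations for which $u,Q,M,A_1,A_2$ are smooth functions on $[-1,1]\times(-1,1]$ with

$$
\begin{aligned}
x=\pm1:&\quad Q=\pm1,\quad M+u=\text{const},\quad A_2\mp A_1=\text{const},\\
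y=1:&\quad A_1=0,\quad e^{M-u}=C=\text{const}.
\end{aligned}\tag{2}
$$

These are the usual regularity conditions [2, 3, 5]. The periods of the angles are chosen so that the two vectors $(e^{M+u}/R_0)^{1/2}|_{x=\pm1}(\partial_2\mp\partial_1)$ generate the standard $2\pi$-periodic rotations of $\mathbb S^3$. The fields are then smooth on the axes. They become smooth at $y=1$ in the coordinate $\rho_1-\frac12\sqrt{C/R_0}\,\ln(1-y)$. That surface is a non-degenerate Killing horizon of $\partial_1$, the past Cauchy horizon.

Put $f=\gamma_{22}$ and $a=\gamma_{12}/f$, and define $\star(w_xdx+w_ydy)=(1-y^2)w_y\,dx+(1-x^2)w_x\,dy$. The Ernst potentials $\Phi=A_2+iB$ and $\mathcal E=f+|\Phi|^2+ib$ are defined by

$$
dA_1-a\,dA_2=\frac{\star dB}{f},\qquad da=\frac{\star\,\mathrm{Im}(d\mathcal E-2\bar\Phi\,d\Phi)}{f^2}.\tag{3}
$$

On $\mathbb C^3$ we use the Hermitian form
$$\langle w,\tilde w\rangle=\bar w_0\tilde w_1+\bar w_1\tilde w_0-2\bar w_2\tilde w_2,$$
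which has signature $(+,-,-)$. The null vector $o=(0,1,0)$ satisfies $\langle o,w\rangle=w_0$. For $V=(1,\mathcal E,\Phi)$ we have $\langle V,V\rangle=2f$, and the Ernst equations [5] read

$$
f\big[((1-x^2)V_{,x})_{,x}-((1-y^2)V_{,y})_{,y}\big]=(1-x^2)\langle V,V_{,x}\rangle V_{,x}-(1-y^2)\langle V,V_{,y}\rangle V_{,y}.\tag{4}
$$

We also introduce

$$
\zeta=xy,\qquad \varrho=\sqrt{(1-x^2)(1-y^2)},\qquad \alpha=\zeta-\varrho,\qquad\beta=\zeta+\varrho .\tag{5}
$$

Then $[\alpha,\beta]\subset[-1,1]$ and $(1-\alpha^2)(1-\beta^2)=(x^2-y^2)^2$. In the open square and off the diagonals $x=\pm y$, the functions $\alpha,\beta$ are local null coordinates with $\star d\alpha=\varrho\,d\alpha$ and $\star d\beta=-\varrho\,d\beta$. Equation (4) becomes

$$
V_{,\alpha\beta}+\frac{V_{,\alpha}-V_{,\beta}}{2(\beta-\alpha)}=\frac{\langle V,V_{,\alpha}\rangle V_{,\beta}+\langle V,V_{,\beta}\rangle V_{,\alpha}}{2f}.\tag{6}
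$$

The remaining Einstein equations are

$$
\partial_\beta\ln\frac{fe^M}{|x^2-y^2|}=(\beta-\alpha)\Big(\frac{|\langle V,V_{,\beta}\rangle|^2}{2f^2}+\frac{2|\Phi_{,\beta}|^2}{f}\Big)=-\frac{\beta-\alpha}{f}\langle V_{,\beta}^\perp,V_{,\beta}^\perp\rangle\tag{7}
$$

and the same equation with $\alpha$ and $\beta$ interchanged. Here $\perp$ denotes the part orthogonal to $V$. Equations (3), (6) and (7) are the standard Ernst form of the Einstein–Maxwell equations [16].

## 3. Initial value problem with smooth Ernst potentials

### 3.1. Initial data

We prescribe $v(\xi)=(1,e(\xi),\phi(\xi))$, the value of $V$ at $x=\xi$, $y=1$. The functions $e$ and $\phi$ are smooth on $[-1,1]$ and satisfy

$$
\langle v,v\rangle=2f_{\rm p},\quad f_{\rm p}=(1-\xi^2)h,\quad h>0\ \text{on }[-1,1],\qquad \mathrm{Im}\langle v,v'\rangle(\pm1)=\mp2.\tag{8}
$$

These conditions are necessary. Indeed, (1) and (3) give $e^{-u}=h$, $Q=-\frac12\mathrm{Im}\langle v,v'\rangle$, $A_2=\mathrm{Re}\,\phi$ and $A_{1,y}=\mathrm{Im}\,\phi'/h$ on the horizon.

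Throughout, $k$ takes the values $\pm1$. We write $v_k=v(k)$, $h_k=h(k)$ and
$$
\sigma=\sigma_+=\bar\sigma_-=\langle v_+,v_-\rangle=\overline{e(1)}+e(-1)-2\overline{\phi(1)}\,\phi(-1).
$$
In vacuum, $\sigma=i(b_B-b_A)$ in the notation of [8].

### 3.2. Sibgatullin's integral method

In this subsection, $(x,y)$ lies in the open square and off the diagonals. Let $R(\xi)=(\xi-\alpha)(\xi-\beta)$. Let $r_0$ be the square root of $R$ that is holomorphic outside $[\alpha,\beta]$ and behaves like $\xi$ at infinity.

Let $\mathcal R$ be the space of smooth functions on $[-1,1]$ divided by powers of $1-\xi^2$. Its subspace $\mathcal R_1$ consists of the functions with at most simple poles. For $g\in\mathcal R$ we define

$$
L[g]=\frac1\pi\int_0^\pi g(\zeta+\varrho\cos\chi)\,d\chi+2\sum_{k:\ kx>y}\operatorname{Res}_{k}\frac g{r_0},\tag{9}
$$

with residues taken from Taylor expansions. The integral is Sibgatullin's. The residues continue it across the diagonals, so that $L[1/(\xi\mp1)]=1/(x\mp y)$, as in [8].

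Denote divided differences by $g[s,\eta]=(g(s)-g(\eta))/(s-\eta)$, and similarly for three arguments. We put

$$
(Tg)(\eta)=L\big[g[\,\cdot\,,\eta]\big],\qquad S\nu=T(R\nu).\tag{10}
$$

Both operators preserve $\mathcal R$ and $\mathcal R_1$. We need three groups of identities, all proved in Appendix A. The first is

$$
TS=1,\qquad LS=0,\qquad g=L[g]+STg,\qquad L[g\,S\nu]=-L[R\nu\,Tg].\tag{11}
$$

The second is a variant of Tricomi's product formula for the finite Hilbert transform [17]. For $g\in\mathcal R^3$ and $c\in\mathbb C^3$, put
$$P=Tg+\frac{c}{\eta-\beta},\qquad W=L[g]-c.$$
Take two such pairs $(g,c)$ and $(\tilde g,\tilde c)$, and suppose that $G=\langle g,\tilde P\rangle+\langle P,\tilde g\rangle$ has no pole at $\beta$. Then, as functions of $\eta\in(-1,1)$,

$$
\langle g,\tilde g\rangle+R\langle P,\tilde P\rangle=\langle W,\tilde W\rangle+SG+\frac{\beta-\alpha}{\eta-\beta}\langle c,\tilde c\rangle.\tag{12}
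$$

Thirdly, with $Dg=g[\,\cdot\,,\beta]$, the derivatives of the operators are

$$
L_{,\beta}[g]=\tfrac12(Tg)(\beta),\qquad T_{,\beta}=\tfrac12DT=\tfrac12TD,\qquad S_{,\beta}\nu=-\tfrac12\big(SD\nu+\nu(\beta)\big).\tag{13}
$$

All these statements also hold with $\alpha$ and $\beta$ interchanged.

In this notation, Sibgatullin's equations for a function $\mu\in\mathcal R_1$ take the form

$$
\langle v,T(\mu v)\rangle=\kappa,\qquad L[\mu]=m.\tag{14}
$$

We impose them on all of $(-1,1)$. We need two solutions $\mu_1,\mu_2$, with
$$(m_1,\kappa_1)=(0,2i),\qquad(m_2,\kappa_2)=(1,0).$$
Since our data need not be analytic, we shall verify the field equations directly.

### 3.3. Fredholm equation

For smooth $F$, formula (9) gives $-L[RF/(1-\xi^2)]=\int F\,d\Lambda=:\Lambda[F]$, where

$$
d\Lambda=\frac{\sqrt{(\xi-\alpha)(\beta-\xi)}}{\pi(1-\xi^2)}\,\mathbf 1_{(\alpha,\beta)}\,d\xi+\sum_{k=\pm1}\max(kx-y,0)\,\delta_k .\tag{15}
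$$

Up to normalisation, this positive measure is Wachter's distribution from random matrix theory [18]. It is defined on the whole closed square. Although its two parts are not separately smooth across the diagonals, $\Lambda[F]$ is smooth in $(x,y)\in[-1,1]^2$ for every smooth $F$. The same is true of $L[F]$ (Appendix B).

By (11), every $\mu\in\mathcal R_1$ can be written uniquely as $\mu=m+S\nu$, where $\nu=T\mu=n/(1-\xi^2)$ and $n$ is smooth. Appendix A gives $S[1/(1-\xi^2)]=(y\eta-x)/(1-\eta^2)$. The product rule for divided differences then yields

$$
\mu(\eta)=m+\frac{y\eta-x}{1-\eta^2}\,n(\eta)-\Lambda\big[n[\,\cdot\,,\eta]\big].\tag{16}
$$

The last identity in (11) shows that $L[\mu F]=mL[F]+\Lambda[n\,TF]$ for smooth $F$. For $g=\mu v$ and $p=Tg$ we therefore have

$$
L[g]=mL[v]+\Lambda[n\,Tv],\qquad
p(\eta)=\nu v+m\,Tv+\int L\big[v[\eta,\xi,\cdot\,]\big]\,n(\xi)\,d\Lambda(\xi).\tag{17}
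$$

Consequently, (14) is equivalent to

$$
\boxed{\;n(\eta)+\int K(\eta,\xi)\,n(\xi)\,d\Lambda(\xi)=\frac{\kappa-m\langle v,Tv\rangle(\eta)}{2h(\eta)},\qquad
K(\eta,\xi)=\frac{\big\langle v(\eta),L\big[v[\eta,\xi,\cdot\,]\big]\big\rangle}{2h(\eta)}.\;}\tag{18}
$$

The kernel and the right-hand side are smooth for all $\eta,\xi,x,y\in[-1,1]$. From now on, we use (16)–(18) as definitions on the entire closed square. The Fredholm determinant of (18) is

$$
\tau(x,y)=\sum_{l=0}^\infty\frac1{l!}\int\det\big[K(\xi_i,\xi_j)\big]_{i,j=1}^l\,d\Lambda(\xi_1)\cdots d\Lambda(\xi_l).\tag{19}
$$

Where $\tau\ne0$, let $n_j$ be the solution for $(m_j,\kappa_j)$, and set

$$
V_j=(m_j,\mathcal E_j,\Phi_j)=m_jL[v]+\Lambda[n_j\,Tv],\qquad Z_j=\Lambda[n_j].\tag{20}
$$

These are quotients of Fredholm determinants, and $\tau$, $\tau V_j$, $\tau Z_j$ are smooth on the closed square (Appendix B). We shall show that the solution is given by $V=V_2$, $A_j=\mathrm{Re}\,\Phi_j$ and

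$$
\gamma_{11}=2\,\mathrm{Im}Z_1-|\Phi_1|^2,\qquad
\gamma_{12}=\tfrac12\mathcal E_1-\bar\Phi_2\Phi_1+i\bar Z_2,\qquad
\gamma_{22}=\mathrm{Re}\,\mathcal E_2-|\Phi_2|^2.\tag{21}
$$

### 3.4. Zeros of the determinant

**A conservation law.** Take any two solutions of (18), with real $m,\tilde m$. Off the diagonals, (12) with $c=\tilde c=0$ reads
$$
\langle g,\tilde g\rangle+R\langle p,\tilde p\rangle=\langle L[g],L[\tilde g]\rangle+S\big(\bar\mu\langle v,\tilde p\rangle+\tilde\mu\langle p,v\rangle\big).
$$
Also, since $R[s,\eta]=s+\eta-2\zeta$,
$$
S\mu-R\nu=L\big[\mu\,R[\,\cdot\,,\eta]\big]=m(\eta-\zeta)+Z,\qquad Z=\Lambda[n].
$$
Both identities hold for arbitrary smooth $n,\tilde n$, whether or not these solve (18). The operator $S$ acts here on $\mathcal R_1$, where it is given by (16). All terms are thus continuous in $(x,y)$, and the identities extend to the closed square.

For solutions, $\hat p=p-\kappa o$ is orthogonal to $v$. Using $\langle o,p\rangle=\nu$, we obtain

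$$
\langle g,\tilde g\rangle+R\langle\hat p,\hat{\tilde p}\rangle=\langle L[g],L[\tilde g]\rangle+\tilde\kappa\big(m(\eta-\zeta)+\bar Z\big)+\bar\kappa\big(\tilde m(\eta-\zeta)+\tilde Z\big).\tag{22}
$$

Denote the left-hand side for the solutions $n_j,n_l$ by $\Gamma_{jl}(\eta)$. With the definitions (21), we have

$$
\Gamma_{11}=2\gamma_{11},\qquad\Gamma_{22}=2\gamma_{22},\qquad\Gamma_{21}=2\gamma_{12}+2i(\eta-\zeta).\tag{23}
$$

**The open square, including the diagonals.** Let $n$ solve (18) with $m=\kappa=0$. The first component of $L[g]$ vanishes, so (22) gives
$$
2f_{\rm p}|\mu|^2+R\langle p,p\rangle=\langle L[g],L[g]\rangle\le0 .
$$
On $(\alpha,\beta)$ we have $R<0$, and $p$ lies in the negative definite space $v^\perp$. Both terms on the left are therefore non-negative. It follows that $\mu$, $p$ and hence $n$ vanish on this interval.

Equation (16) now reduces there to $\sum_k\Lambda(\{k\})\,n(k)/(k-\eta)=0$. Thus $n$ also vanishes at every atom of $\Lambda$, and (18) gives $n=0$. By the Fredholm alternative, $\tau\neq0$.

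The same reasoning shows that $f=\gamma_{22}>0$. Indeed, $\Gamma_{22}\ge0$ on $(\alpha,\beta)$, and equality would force the impossible identity $1=\sum_k\Lambda(\{k\})\,n_2(k)/(k-\eta)$.

**The boundary.** Here $\alpha=\beta=\zeta$, and $L$ evaluates smooth functions at $\zeta$. On $y=1$ we have $\Lambda=0$, so that
$$\tau=1,\qquad V_2=v(x),\qquad V_1=0,\qquad Z_j=0.$$
On the axis $x=k$ we have $\Lambda=(1-k\zeta)\delta_k$. On $y=-1$, $\Lambda$ is the sum of these two expressions.

Define the smooth functions $q_k(\zeta)=\langle v_k,v(\zeta)\rangle/(1-k\zeta)$. From (8),
$$
\langle v_k,v'(k)\rangle=-2k(h_k+i),\qquad
\mathrm{Re}\,q_k=(1+k\zeta)h(\zeta)+\frac{|\phi(\zeta)-\phi(k)|^2}{1-k\zeta}.
$$
Evaluating the divided differences gives $\langle v,Tv\rangle(k)=-kq_k$ and

$$
1+(1-k\zeta)K(k,k)=\frac{q_k-2i}{2h_k},\qquad(1+k\zeta)K(k,-k)=\frac{\sigma_k/2-q_k}{2h_k}.\tag{24}
$$

For $|\zeta|<1$, equations (16) and (17) become

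$$
\mu(\zeta)=m-\sum k\,n(k),\qquad L[g]=\mu(\zeta)v(\zeta)+\sum k\,n(k)v_k,\tag{25}
$$

with sums over the atoms of $\Lambda$.

On the axis $x=k$, (18) reduces to the single equation $(q_k-2i)n(k)=\kappa+mkq_k$. Hence

$$
\tau=\frac{q_k-2i}{2h_k},\qquad\mu_2(\zeta)=k\mu_1(\zeta)=-\frac{i}{h_k\tau},\qquad V_2-kV_1=v_k.\tag{26}
$$

In particular, $\mathrm{Re}\,\tau>0$ for $y>-1$, while $\tau(k,-1)=(\sigma_k-4i)/(4h_k)$.

On $y=-1$, $|x|<1$, equation (18) reduces to

$$
-2i\,n(k)+\tfrac12\sigma_k\,n(-k)=\kappa+kq_k\,\mu(\zeta),\qquad k=\pm1.\tag{27}
$$

The matrix on the left has determinant $-\Omega$, where $\Omega=4+|\sigma|^2/4$. If $m=\kappa=0$, then (22) at $\eta=\zeta$ forces $\mu(\zeta)=0$. Equation (27) then gives $n(\pm1)=0$, and so $n=0$. Thus $\tau\ne0$ here as well. Taking the $2\times2$ determinant from (24), and eliminating $n(\pm1)$ from (25) and (27), we find

$$
4h_+h_-\tau=\big(\tfrac12\bar\sigma-2i\big)q_++\big(\tfrac12\sigma-2i\big)q_--\Omega,\qquad
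\mu(\zeta)=\frac{i\kappa\,\mathrm{Im}\,\sigma-m\Omega}{4h_+h_-\tau}.\tag{28}
$$

Altogether, *the only possible zero of $\tau$ in the closed square is a corner $(k,-1)$, and it occurs exactly when $\sigma=4ik$.*

### 3.5. Calculation of the Ernst potentials and the orbit metric

We verify the field equations in the open square off the diagonals. They then hold on the diagonals by continuity.

At $\eta=\alpha$ and $\eta=\beta$, the matrix $\Gamma_{jl}=2f_{\rm p}\bar\mu_j\mu_l$ has rank one. By (23), $\gamma_{11}\gamma_{22}=|\gamma_{12}\pm i\varrho|^2$ for both signs. Hence $\gamma_{12}$ is real, $\det\gamma=\varrho^2$, and $\gamma$ is positive definite. Moreover, $\mu_2$ is non-zero at both points, and

$$
\frac{\mu_1(\beta)}{\mu_2(\beta)}=w,\qquad\frac{\mu_1(\alpha)}{\mu_2(\alpha)}=\bar w,\qquad w=a+\frac{i\varrho}f.\tag{29}
$$

Extend $L$ and $T$ to functions with simple poles at $\alpha,\beta$ by letting both annihilate $1/(\eta-\alpha)$ and $1/(\eta-\beta)$. Define the commuting operators
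$$
\nabla_\alpha=\partial_\alpha+\frac1{2(\eta-\alpha)},\qquad\nabla_\beta=\partial_\beta+\frac1{2(\eta-\beta)}.
$$
By (13), $L[\nabla_\beta g]=\partial_\beta(L[g])$ and $T\nabla_\beta g=\partial_\beta(Tg)$ for $g\in\mathcal R$. These relations persist if $g$ has a simple pole at $\alpha$, since both sides annihilate the pole term. The analogous relations hold for $\nabla_\alpha$.

The quantities $v$, $m_j$ and $\kappa_j$ are independent of $\alpha,\beta$. Therefore $\nabla_\alpha\mu_j$, $\nabla_\beta\mu_j$ and $\nabla_\alpha\nabla_\beta\mu_2$ all solve (14) with $m=\kappa=0$. Since $\tau\ne0$, any linear combination of them without poles at $\alpha,\beta$ vanishes. Comparing residues gives

$$
\nabla_\beta\mu_1=w\nabla_\beta\mu_2,\qquad\nabla_\alpha\mu_1=\bar w\nabla_\alpha\mu_2,\qquad
\nabla_\alpha\nabla_\beta\mu_2=\lambda_\alpha\nabla_\beta\mu_2+\lambda_\beta\nabla_\alpha\mu_2,\tag{30}
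$$

where $\lambda_\alpha=(\nabla_\alpha\mu_2/\mu_2)|_{\eta=\beta}$ and $\lambda_\beta=(\nabla_\beta\mu_2/\mu_2)|_{\eta=\alpha}$.

To find these coefficients, call a pair $(g,c)$ *orthogonal* if $g\in\mathcal R_1v$ and $P\perp v$. For two orthogonal pairs, $G=0$ in (12). One such pair is $(g_2,0)$. Another is $(g_{2,\beta},c_*)$ with $c_*=-\frac12p_2(\beta)$, for which (13) gives
$$
P=p_{2,\beta}-\frac{p_2}{2(\eta-\beta)},\qquad W=V_{,\beta}.
$$
Applying (12) to these two pairs at $\eta=\alpha$, we obtain $\langle g_2,g_{2,\beta}\rangle(\alpha)=\langle V,V_{,\beta}\rangle$. Since $\langle g_2,g_2\rangle(\alpha)=2f$, this relation and its counterpart with $\alpha\leftrightarrow\beta$ give

$$
\lambda_\beta=\frac{\langle V,V_{,\beta}\rangle}{2f}-\frac1{2(\beta-\alpha)},\qquad
\lambda_\alpha=\frac{\langle V,V_{,\alpha}\rangle}{2f}+\frac1{2(\beta-\alpha)}.\tag{31}
$$

Now multiply (30) by $v$ and apply $L$. The third relation becomes the Ernst equation (6). The first two become
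$$
dV_1=a\,dV-\frac if\star dV .
$$
The real part of the last component is the first equation in (3).

Finally, differentiate $\mu_1(\beta)=w\mu_2(\beta)$ with respect to $\alpha$ and use (30). This gives $w_{,\alpha}=(\bar w-w)\lambda_\alpha$, and likewise $\bar w_{,\beta}=(w-\bar w)\lambda_\beta$. The real parts are
$$
a_{,\alpha}=\frac\varrho{f^2}\mathrm{Im}\langle V,V_{,\alpha}\rangle,\qquad a_{,\beta}=-\frac\varrho{f^2}\mathrm{Im}\langle V,V_{,\beta}\rangle,
$$
which is the second equation in (3).

### 3.6. Calculation of the metric potential $M$

We integrate (7) by computing the derivative of $|\tau|^2$. It suffices to do so for polynomial data, because these are dense and all quantities depend continuously on the data (Appendix B). The kernel $K$ then has finite rank, and all traces below are traces of finite-rank operators.

Let $\Pi(\eta)$ be the covector $\langle v,\cdot\rangle/\langle v,v\rangle$. In terms of $\nu\in\mathcal R_1$, the operator in (18) is $\mathcal K\nu=\Pi\,T(vS\nu)$. Using (13) and $D(\Pi F)=\Pi\,DF+(D\Pi)F(\beta)$, we find
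$$
2\mathcal K_{,\beta}\nu=[D,\mathcal K]\nu-(D\Pi)\,T(vS\nu)(\beta)-\nu(\beta)\,\Pi\,Tv .
$$
The commutator does not contribute to $\partial_\beta\ln\tau=\operatorname{tr}(\mathcal K^{-1}\mathcal K_{,\beta})$, since $\mathcal K-1$ has finite rank and commutes with $\mathcal K^{-1}$.

For $c\in\mathbb C^3$, put
$$
g_c=-vS\mathcal K^{-1}\big((D\Pi)c\big)+\langle o,c\rangle g_2 .
$$
This is the unique element of $\mathcal R_1v$ with $\Pi\,Tg_c=-(D\Pi)c$ and $\langle o,L[g_c]-c\rangle=0$. We have $-\mathcal K^{-1}\Pi\,Tv=\nu_2$ and $\nu_2(\beta)=\langle o,p_2(\beta)\rangle$. The two remaining terms therefore combine into a trace over $\mathbb C^3$:

$$
2\,\partial_\beta\ln\tau=\operatorname{tr}\big(c\mapsto(Tg_c)(\beta)\big).\tag{32}
$$

We evaluate it in a basis $v(\beta),c_1,c_2$ with $c_j\perp v(\beta)$ and $\langle c_j,c_l\rangle=-\delta_{jl}$. The diagonal entry for $v(\beta)$ is $-(\Pi'v)(\beta)=(\Pi v')(\beta)$, whose real part is $f_{\rm p}'(\beta)/(2f_{\rm p}(\beta))$.

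For $c\perp v(\beta)$ we have $(D\Pi)c=\Pi c/(\eta-\beta)$, so the pair $(g_c,c)$ is orthogonal. Write $W_c=L[g_c]-c$. By uniqueness, $g_{c_*}=g_{2,\beta}$ and $W_{c_*}=V_{,\beta}$. Formula (12) for $(g_2,0)$ and $(g_c,c)$ gives

$$
\langle g_2,g_c\rangle(\alpha)=\langle V,W_c\rangle,\qquad
\langle g_2,g_c\rangle(\beta)=\langle V,W_c\rangle+2(\beta-\alpha)\langle c_*,c\rangle.\tag{33}
$$

For two copies of $(g_c,c)$, it gives

$$
\langle g_c,g_c\rangle+R\langle Tg_c,Tg_c\rangle+2(\eta-\alpha)\,\mathrm{Re}\langle c,Tg_c\rangle=\langle W_c,W_c\rangle-\langle c,c\rangle.\tag{34}
$$

At both endpoints, $\langle g_c,g_c\rangle=|\langle g_2,g_c\rangle|^2/(2f)$. Setting $\eta=\alpha$ in (34) thus shows that $\langle c,c\rangle=\langle W_c^\perp,W_c^\perp\rangle$. Comparing (34) at the two endpoints and using (33), we obtain
$$
-\mathrm{Re}\langle c,(Tg_c)(\beta)\rangle=\frac1f\Big[\mathrm{Re}\big(\langle c,c_*\rangle\langle V,W_c\rangle\big)+(\beta-\alpha)|\langle c,c_*\rangle|^2\Big].
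$$
For $c=c_1,c_2$, these are the real parts of the other two diagonal entries in (32). We add them, using $c_*=-\sum_j\langle c_j,c_*\rangle c_j$ and $\mathrm{Re}\langle V,V_{,\beta}\rangle=f_{,\beta}$. The result is
$$
\partial_\beta\ln|\tau|^2=\frac{f_{\rm p}'(\beta)}{2f_{\rm p}(\beta)}-\frac{f_{,\beta}}f-\frac{\beta-\alpha}f\langle V_{,\beta}^\perp,V_{,\beta}^\perp\rangle .
$$
The same holds with $\alpha\leftrightarrow\beta$. Since $f_{\rm p}(\alpha)f_{\rm p}(\beta)=(x^2-y^2)^2h(\alpha)h(\beta)$, both equations (7) are solved by

$$
\boxed{\;e^M=\frac{C\,|\tau|^2}{\sqrt{h(\alpha)h(\beta)}}.\;}\tag{35}
$$

The product $h(\alpha)h(\beta)$ is positive and even in $\varrho$. It is therefore a smooth function of $(\zeta,\varrho^2)$, and hence of $(x,y)$, on the closed square.

### 3.7. Axes and horizons

On the boundary, (23) at $\eta=\zeta$ reads $\gamma_{jl}=f_{\rm p}(\zeta)\,\overline{\mu_j(\zeta)}\,\mu_l(\zeta)$. On the axis $x=k$, (26) then gives

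$$
\gamma_{11}=\gamma_{22}=k\gamma_{12}=\frac{(1-y^2)h(\zeta)}{h_k^2|\tau|^2}.\tag{36}
$$

The functions $\gamma_{11}$ and $\gamma_{12}$ vanish on $y=1$, so their quotients by $1-y^2$ are smooth for $y>-1$. The quotient $\gamma_{11}/(1-y^2)$ is positive in the interior and, by (36), on the axes. On $y=1$ it equals $1/h(x)$, because $\det\gamma=\varrho^2$. Thus
$$
e^u=\frac{\gamma_{11}}{1-y^2},\qquad Q=\frac{\gamma_{12}}{\gamma_{11}}
$$
define smooth functions $u,Q$ on $[-1,1]\times(-1,1]$. On $x=k$ we obtain $Q=k$, $e^{M+u}=C/h_k^2$ and $A_2-kA_1=\mathrm{Re}\,\phi(k)$. On $y=1$ we obtain $A_1=0$ and $e^{M-u}=C$. All conditions (2) hold.

Now suppose that $\sigma\neq\pm4i$. Then $\gamma_{jl}$, $A_j$ and $M$ are smooth on the closed square. By (28), on $y=-1$ we have

$$
a=a_{\rm f}:=\frac{8\,\mathrm{Im}\,\sigma}{16+|\sigma|^2}\in(-1,1),\qquad
f=\frac{\Omega^2(1-x^2)h(-x)}{16h_+^2h_-^2|\tau|^2}.\tag{37}
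$$

Change to the Killing basis $\partial_1'=\partial_1-a_{\rm f}\partial_2$, $\partial_2'=\partial_2-a_{\rm f}\partial_1$, and put $R_0'=(1-a_{\rm f}^2)R_0$. This preserves the relation $\det\gamma=\varrho^2$. It also preserves the axis conditions, since $\partial_2'\mp\partial_1'=(1\pm a_{\rm f})(\partial_2\mp\partial_1)$.

On $y=-1$ we now have $\gamma_{11}'=\gamma_{12}'=0$ and $\gamma_{22}'=(1-x^2)h_{\rm f}$, where $h_{\rm f}$ is a positive constant times $h(-x)/|\tau|^2$. The preceding argument shows that $u'$ and $Q'$ are smooth up to $y=-1$, with $e^{-u'}=h_{\rm f}$ there. By (35), $M-u'$ is constant on this boundary. By the $dx$-component of (3), so is $A_1-a_{\rm f}A_2$, and this constant does not affect the electromagnetic field. Hence the horizon conditions in (2) hold at $y=-1$ in the new basis.

Together with the uniqueness argument in Appendix C, this proves our main result.

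**Theorem 1.** *Let $v$ be smooth data satisfying (8), and let $R_0,C>0$.*

1. *The determinant $\tau$ is smooth on $[-1,1]^2$. It has no zeros, except for the corner $(\pm1,-1)$ when $\sigma=\pm4i$.*
2. *There is exactly one electrovacuum SGGTN solution with these data. With the solutions $n_1,n_2$ of (18) and the quantities (20), it has $\mathcal E=\mathcal E_2$, $\Phi=\Phi_2$ and $A_j=\mathrm{Re}\,\Phi_j$. Its metric is given by (21) and (35).*
3. *If $\sigma\ne\pm4i$, the metric and the electromagnetic field extend smoothly to $y=-1$, including the axes. This surface is a non-degenerate future Cauchy horizon generated by $\partial_1-a_{\rm f}\partial_2$.*

The condition $\sigma\neq\pm4i$, the constant $a_{\rm f}$ and the axis values agree with those obtained from the linear problem in [5].

### 3.8. Algebraic equations for polynomial and rational data

Let $v=\sum_{l=0}^Nv^{(l)}\xi^l$. As in [8], the moments of $L$ are given by Legendre polynomials,
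$$
L[\xi^l]=(x^2+y^2-1)^{l/2}P_l\Big(\frac{xy}{\sqrt{x^2+y^2-1}}\Big).
$$
Define the vectors
$$
J_i=\sum_{l=0}^{N-i}v^{(i+l)}L[\xi^l],\qquad H_i=\Lambda\Big[\frac{\xi^iv}{2h}\Big],
$$
with $J_i=0$ for $i>N$. Then $Tv=\sum_lJ_{l+1}\xi^l$ and $L[v[\eta,\xi,\cdot\,]]=\sum_{j,l}J_{j+l+2}\eta^j\xi^l$. Equation (18) becomes a system for the $N-1$ moments $Z^{(i)}=\Lambda[\xi^in]$, $0\le i\le N-2$:

$$
\sum_{l=0}^{N-2}\Big(\delta_{il}+\sum_{j\ge0}\langle H_{i+j},J_{j+l+2}\rangle\Big)Z^{(l)}=\kappa\langle H_i,o\rangle-m\sum_{j\ge0}\langle H_{i+j},J_{j+1}\rangle .\tag{38}
$$

The determinant of this system is $\tau$. The quantities (20) are $mJ_0+\sum_lZ^{(l)}J_{l+1}$ and $Z^{(0)}$.

No integration remains. For any rational $F$ without poles in $[-1,1]$, the residue theorem gives

$$
\Lambda[F]=\frac{x-y}2F(1)-\frac{x+y}2F(-1)+\sum\operatorname{Res}\frac{r_0F}{1-\xi^2},\tag{39}
$$

where the sum runs over infinity and the finite poles of $F$. For $H_i$, these poles are the zeros of $h$. Complex and repeated zeros need no separate treatment. If $h$ is constant, the whole solution is rational in $x,y$, whatever the degrees of $\mathrm{Im}\,e$ and $\phi$.

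For rational data, write $v$ as a vector polynomial divided by a scalar polynomial $d$ without zeros in $[-1,1]$, both of degree at most $N$. As functions of $\xi$, the kernel $K$ and the components of $Tv$ lie in the span of $\xi^l/d(\xi)$, $0\le l<N$. Thus (18) becomes a linear system of order at most $N$, whose coefficients are again sums of residues.

## 4. Example: Initial data of third degree

Take constants $h>0$, $c\in\mathbb R$ and $\phi_1\in\mathbb C$, and let
$$
\phi=\phi_1\xi,\qquad e=h(1-\xi^2)+|\phi_1|^2\xi^2+i(c\xi^3-\xi^2-3c\xi).
$$
For $\phi_1=0$, these are the data of [7]. The kernel is
$$
K(\eta,\xi)=\frac{|\phi_1|^2-h-i+ic(\eta+\xi+xy)}{2h}.
$$
The required moments are $\Lambda[1]=1-y$, $\Lambda[\xi]=x(1-y)$ and $\Lambda[\xi^2]=1-y-\varrho^2/2$. A $2\times2$ determinant gives
$$
\tau=\frac{1+y}2+\frac{1-y}{2h}\Big(|\phi_1|^2-i+icx(2+y)\Big)+\frac{c^2(1-x^2)(1-y)^3}{8h^2},\qquad e^M=\frac Ch|\tau|^2 .
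$$
Here $\sigma=4|\phi_1|^2+4ic$. By Theorem 1, $\tau$ has a zero in the closed square only for $\phi_1=0$, $c=\pm1$.

## 5. The singular cases

For the exact solution in [7], the curvature near the singular corner depends on the direction of approach. We can now determine this behaviour for all singular data. The reflection $x\to-x$, $\rho_2\to-\rho_2$ replaces $\sigma$ by $\bar\sigma$, so we may assume $\sigma=4i$.

Since $\mathrm{Re}\,\sigma=|\phi(1)-\phi(-1)|^2$, we have $v_--v_+=4i\,o$. It follows that $q_+(-1)=2i$ and
$$
q_+'(-1)=\tfrac12\langle v_+,v'(-1)\rangle+\tfrac14\sigma=h_-+2i .
$$
The boundary values (26) and (28) determine both first derivatives of the smooth function $\tau$ at $(1,-1)$:

$$
\tau=\frac{h_-+2i}{2h_+h_-}\,z+O(|z|^2),\qquad z=h_-(1+y)-2i(1-x).\tag{40}
$$

On the axis, (25) and (26) give $\tau V=\tau v_+-i(v(y)-v_+)/h_+$. The smooth function $\tau V$ therefore equals $4o/h_+$ at the corner.

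Put $z=\varepsilon(Y-iX)$, $\Sigma=X^2+Y^2$ and
$$
\lambda=\frac{4h_-}{h_-^2+4},\qquad c_0=\frac{C(h_-^2+4)}{4h_+^2h_-^3}.
$$
As $\varepsilon\to0$, Taylor's theorem gives
$$
\varepsilon\mathcal E\to\frac{2\lambda(h_--2i)}{Y-iX},\qquad\sqrt\varepsilon\,\Phi\to0,\qquad\varepsilon^{-2}e^M\to c_0\Sigma .
$$
The convergence holds with all derivatives on compact subsets of $\{X,Y\ge0,\ \Sigma>0\}$. In particular, $\varepsilon f\to\lambda(4X+2h_-Y)/\Sigma>0$. Integrating (3) from the axis, where $a=1$, we find
$$
\frac{a-1}{\varepsilon^2}\to-\frac1{2h_-\lambda}\,\frac{XY(2Y-h_-X)}{2X+h_-Y}.
$$

Introduce local Killing coordinates $\chi,\psi$ by $\rho_1+\rho_2=\varepsilon^2\omega\chi$ and $\rho_1=-2h_-\lambda\omega\psi$, where $\omega^2=c_0/(R_0\lambda)$. The orbit metric is $R_0[f(d\rho_2+a\,d\rho_1)^2+\varrho^2d\rho_1^2/f]$, so

$$
\frac{ds^2}{c_0\varepsilon^3}\to\Sigma\Big(\frac{dX^2}{4X}-\frac{dY^2}{2h_-Y}\Big)+\frac{4X(d\chi+Y^2d\psi)^2+2h_-Y(d\chi-X^2d\psi)^2}\Sigma .\tag{41}
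$$

This is Plebański's type D vacuum metric [16, 19] with mass parameter $h_-$, NUT parameter $2$ and all other parameters zero. Its Weyl scalar is $\Psi_2=-(h_-+2i)/(Y+iX)^3$, and its Kretschmann scalar is $48\,\mathrm{Re}\,\Psi_2^2$. We have proved the following.

**Theorem 2.** *For all smooth electrovacuum data with $\sigma=4i$, the rescaled metric at the corner $(1,-1)$ converges to (41), locally in $C^\infty$ for $X,Y>0$. Consequently,*
$$
R_{abcd}R^{abcd}=\frac{48}{c_0^2}\,\mathrm{Re}\,\frac{(h_--2i)^2}{z^6}+o(|z|^{-6}),
$$
*uniformly for $\arg z$ in compact subsets of $(-\pi/2,0)$.*

The Kretschmann scalar thus tends to $+\infty$ along some rays and to $-\infty$ along others. Up to scale, the limiting geometry depends on the data only through $h(-1)$, and the electromagnetic field drops out.

## 6. Discussion

We have expressed every electrovacuum SGGTN solution through the scalar Fredholm equation (18). Its determinant gives the conformal factor, and its zeros identify exactly the singular cases. For polynomial data, (38) and (39) provide the electromagnetic extension of the algorithm in [8], together with the metric potential $M$. By Appendix B, these algebraic solutions approximate every SGGTN solution with all derivatives. Outside the singular cases, the approximation is uniform up to both horizons.

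We have not studied extensions that solve the field equations beyond the horizons. For rational data, the formulae continue analytically to $|y|>1$, but the positivity argument of Sec. 3.4 no longer applies there. Locating the zeros of $\tau$ in that region would be a natural way to find the singularities of the extended spacetimes.

## Appendix A. Identities for $L$, $T$ and $S$

Each identity is continuous in the smooth numerators of the functions involved. It therefore suffices to consider the ring $\mathcal P$ of rational functions with poles only at $\pm1$ and $\infty$.

We have $R(k)=(ky-x)^2\ne0$. Choose germs $r$ of $\sqrt R$ at the three points, with $r(k)=ky-x$ and $r\sim\xi$ at infinity. Then $r=-r_0$ near $k$ exactly when $kx>y$. The integral in (9) equals $(2\pi i)^{-1}\oint g\,d\xi/r_0$ around $[\alpha,\beta]$, and hence
$$
L[g]=-\sum_{1,-1,\infty}\operatorname{Res}\frac gr .\tag{A1}
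$$
Applied to $g[\,\cdot\,,\eta]$, this shows that $Tg$ is the sum of the principal parts of $g/r$ at $\pm1$ and its polynomial part at infinity. For $g=R/(1-\xi^2)$, the sum is $(y\eta-x)/(1-\eta^2)$, as used in (16). We also obtain a characterisation:

> $Tg$ is the only $p\in\mathcal P$ for which $g-rp$ is holomorphic at $1$, $-1$ and $\infty$. The value of $g-rp$ at infinity is $L[g]$.

Since $R\nu-rS\nu=-r(S\nu-r\nu)$, the function $S\nu-r\nu$ is holomorphic at the three points and vanishes at infinity. Thus $TS=1$ and $LS=0$. The kernel of $T$ in $\mathcal P$ consists of the constants, which gives $g=L[g]+STg$.

Next take scalar pairs $(g,c)$ and $(\tilde g,\tilde c)$. The function $g-rP$ is holomorphic at the three points, with value $W$ at infinity. Write
$$
g\tilde g+RP\tilde P=F+\frac{(\beta-\alpha)c\tilde c}{\eta-\beta},\qquad g\tilde P+P\tilde g=G+\frac{G_*}{\eta-\beta},
$$
with $F,G\in\mathcal P$ and a constant $G_*$. Expanding $(g-rP)(\tilde g-r\tilde P)$ shows that $F-rG$ is holomorphic at the three points, with value $W\tilde W+G_*$ at infinity. Hence
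$$
F=W\tilde W+G_*+SG .
$$
This identity extends to $\mathcal R$ by density. As $L,T,S$ commute with complex conjugation, it implies (12). Taking $c=\tilde c=0$ and $\tilde g=S\nu$, and applying $L$, gives the last identity in (11).

Finally, $\partial_\beta(1/r)=1/(2r(\xi-\beta))$, and this function has no residue at any of the three points. Thus (A1) gives $L_{,\beta}[g]=\frac12L[Dg]=\frac12(Tg)(\beta)$. The formula for $T_{,\beta}$ follows from the symmetry of divided differences. Differentiating $TS=1$ and $LS=0$ gives $TS_{,\beta}=-\frac12D$ and $L[S_{,\beta}\nu]=-\frac12\nu(\beta)$. With (11), these yield the formula for $S_{,\beta}$.

## Appendix B. Smoothness on the closed square

For smooth $F$, integration by parts gives
$$
\frac\partial{\partial(\varrho^2)}\int_0^\pi F(\zeta+\varrho\cos\chi)\sin^{2l}\!\chi\,d\chi=\frac1{4l+2}\int_0^\pi F''(\zeta+\varrho\cos\chi)\sin^{2l+2}\!\chi\,d\chi .
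$$
Since $\zeta$ and $\varrho^2$ are polynomials in $x,y$, the function $L[F]$ is smooth on the closed square. Its derivatives of order $j$ are bounded by a constant times $\|F\|_{C^{2j}}$.

Write $F=\frac12\sum_k(1+k\xi)F(k)+(1-\xi^2)\tilde F$. By (A1), $\Lambda[1]=1-y$ and $\Lambda[\xi]=x(1-y)$, so
$$
\Lambda[F]=\frac{1-y}2\sum_k(1+kx)F(k)-L[R\tilde F].
$$
This extends by continuity to the closed square. Hence $\Lambda[F]$ is smooth there, and its derivatives of order $j$ are bounded by a constant times $\|F\|_{C^{2j+1}}$.

Now differentiate the $l$th term of (19) $j$ times in $(x,y)$. Each derivative falls on a row of the determinant or on a factor $\Lambda$. In the second case it costs at most three derivatives in the corresponding $\xi_i$, each of which acts on one row or one column. We obtain $O(l^j)$ determinants with uniformly bounded entries. Hadamard's inequality bounds the term by $c_j^{\,l}\,l^{\,j+l/2}/l!$ for some constant $c_j$. The series therefore converges with all derivatives.

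Let $F$ be the right-hand side of (18), and let $G$ be smooth. Denote by $\tau_G$ the Fredholm determinant of the kernel $K(\eta,\xi)+F(\eta)G(\xi)$. The formula for rank-one perturbations gives
$$
\tau\,\Lambda[Gn]=\tau_G-\tau .
$$
The same estimate applies to $\tau_G$, so $\tau V_j$ and $\tau Z_j$ are smooth. Taking $G=K(\eta_0,\cdot\,)$, with $\eta_0$ as a further parameter, shows that $n$ is jointly smooth wherever $\tau\neq0$. By dominated convergence, all these functions depend continuously on the data in the $C^\infty$ topology.

Polynomial data are dense. To see this, approximate $e$ and $\phi$ in $C^\infty$ by polynomials, and add small cubic corrections that restore the values and first derivatives at $\pm1$. The corresponding functions $h$ converge in $C^\infty$, so (8) eventually holds.

## Appendix C. Uniqueness

Consider two SGGTN solutions with the same $v$, $R_0$ and $C$. Differentiate (4) $l$ times in $y$ and put $y=1$. The highest $y$-derivative appears as $2(l+1)f_{\rm p}\,\partial_y^{\,l+1}V$. Thus $v$ determines the Taylor series of $V$ at $y=1$ for $|x|<1$. By (2), (3) and continuity in $x$, the functions $u,Q,A_1,A_2$ of the two solutions agree to infinite order on the entire horizon.

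Now use the Ernst potentials $\hat{\mathcal E},\hat\Phi$ of $\partial_1$. They have $\hat f=(1-y^2)e^u$ and $\mathrm{Re}\,\hat\Phi=A_1$. Interchanging the two Killing vectors in (3) gives
$$
d\,\mathrm{Im}\,\hat\Phi=\frac{e^u\star(dA_2-Q\,dA_1)}{1-x^2},\qquad
\mathrm{Im}\big(d\hat{\mathcal E}-2\bar{\hat\Phi}\,d\hat\Phi\big)=\frac{(1-y^2)e^{2u}\star dQ}{1-x^2}.
$$
By (2), these forms are smooth up to the axes, and their $dx$-components vanish at $y=1$. We may therefore normalise $\hat{\mathcal E}=\hat\Phi=0$ on the horizon. The potentials are then smooth functions on $[0,\pi)\times\mathbb S^2$, of order $t^2$, and they satisfy (4).

For $U=(\hat{\mathcal E}/t^2,\hat\Phi/t)$, this equation takes the form
$$
U_{,tt}-\Delta_{\mathbb S^2}U=t^{-2}\,\mathcal G(t,U,tU_{,t},t\nabla U),
$$
where $\mathcal G$ is smooth for $0\le t<\pi$ and $U$ in the convex set $\mathrm{Re}\,U_1>|U_2|^2$. For $0<t\le t_0<\pi$, the arguments of $\mathcal G$ stay in a compact subset of its domain.

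Let $\delta U$ be the difference of the two solutions. The energy
$$
I(t)=\int_{\mathbb S^2}\big(|\delta U_{,t}|^2+|\nabla\delta U|^2+t^{-2}|\delta U|^2\big)
$$
then satisfies $I'\le cI/t$ for some constant $c$. Thus $t^{-c}I$ is non-increasing. Since $I$ vanishes to infinite order at $t=0$, it vanishes identically.

The hatted potentials therefore coincide, and so do $u$ and $A_1$. The first-order relations above and (7), with the common horizon values, show that $Q$, $A_2$ and $M$ coincide as well.
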